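\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\ls}{\lessapprox}
\newcommand{\be}{\mathbf e}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\begin{document}

\title[Runaway for arbitrary data and fields]{Electron runaway in plasmas with external electric fields: spatially inhomogeneous case with arbitrary data and fields}
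\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau--Coulomb equation on the three-dimensional torus for electrons driven by a constant field $E$ and scattered by fixed ions, with or without Pauli exclusion. Runaway was known for strong fields and nearly Maxwellian data. We treat every $E\neq0$, and data of any size and any degree of spatial inhomogeneity.

With Pauli exclusion, however weak, we construct global solutions. We prove that the mean velocity and the temperature of every solution satisfy $V(t)=Et+V_\infty+o(1)$ and $T(t)=\frac4{3|E|}\log t+T_\infty+o(1)$, and that the solution approaches the homogeneous Maxwellian with these parameters in relative entropy. For the classical equation the same holds for every global solution whose supremum grows no faster than a small power of time. With no assumption on this growth, we show that in time average at least half of the electrons leave every bounded set of velocities. The proofs use no linearization, and no bounds uniform in time on derivatives, higher moments or hydrodynamic fields.
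\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The friction which ions exert on a fast electron decreases with its speed. A plasma in an electric field can therefore pass from Ohmic heating to a regime in which the electrons accelerate almost freely. This \emph{runaway} effect was analysed by Dreicer \cite{Dre}; see \cite{BAHL} for its role in tokamaks.

If the ions are infinitely heavy and uniformly distributed, the probability density $F(t,x,v)$ of the electrons, with $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$, solves
\begin{equation}\label{main}
\pa_tF+v\cdot\na_xF+E\cdot\na_vF=Q_\delta(F)+\dv_v\big(a(v)\na_vF\big).
\end{equation}
Here $E\in\R^3$ is the constant acceleration due to the field,
\[
a(z)=\frac{\Pi(z)}{|z|},\qquad \Pi(z)=\mathbf I-\frac{z\otimes z}{|z|^2},
\]
and, with $F_*=F(t,x,v_*)$,
\[
Q_\delta(F)=\dv_v\int_{\R^3}a(v-v_*)\big[F_*(1-\delta F_*)\na_vF-F(1-\delta F)\na_{v_*}F_*\big]dv_* .
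\]
For $\delta=0$ this is the classical Landau--Coulomb operator, and \eqref{main} is the equation studied by He, H\"ofer, Ji and Winter \cite{HHJW}. For $\delta>0$ it is the Landau--Fermi--Dirac operator, which takes into account that electrons are fermions and imposes $F\le1/\delta$. The ion term is the same in both cases, since the Pauli factors cancel in elastic scattering by a fixed centre.

\subsection{Runaway problem for general data}
Write
\[
V(t)=\iint vF\,dv\,dx,\qquad T(t)=\frac13\iint|v-V(t)|^2F\,dv\,dx,\qquad M_{V,T}=\frac{e^{-|v-V|^2/(2T)}}{(2\pi T)^{3/2}} .
\]
The runaway problem was formulated in \cite{HHJW} as three assertions.

\smallskip
{\bf I. Occurrence.} The ratio $|V(t)|^2/T(t)$ tends to infinity.

{\bf II. Growth rates.} The velocity grows like $Et$ and the temperature like $\log t$.

{\bf III. Profile.} The solution approaches $M_{V(t),T(t)}$.
\smallskip

They are proved there for $\delta=0$, when $|E|$ is large and $F_0$ is close to a homogeneous Maxwellian in a weighted Sobolev norm. We ask whether they hold without these two restrictions. There are three obstacles.
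\begin{enumerate}
\item A weak field does not dominate the friction, so it is not clear that the bulk of the electrons ever leaves the singular point $v=0$.
\item The collision term is quadratic and local in $x$, and no uniform bound on the local density is available. This rules out the usual moment estimates. Yet II requires great precision, because a mass of order $t^{-2}$ left behind near $v=0$ already changes $T$ by order one.
\item The system is open and its temperature diverges, so the entropy relative to $M_{V,T}$ is not a Lyapunov functional.
\end{enumerate}

\subsection{Brief review of previous results}
\mbox{}

\noindent$\bullet$ For a linear Lorentz gas in a uniform field, unbounded absorption of energy was shown by Piasecki and Wajnryb \cite{PW}. For the nonlinear equation \eqref{main} with $E\ne0$, the only long-time result we know of is \cite{HHJW}.

\noindent$\bullet$ In the spatially homogeneous case without field, Guillen and Silvestre \cite{GS} proved global regularity for the Landau--Coulomb equation. Junn\'e, Winter and Yolda\c{s} \cite{JWY} included the ion term, under a condition relating the data to the coupling constant.

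\noindent$\bullet$ For the classical inhomogeneous equation without field and ions, there are global smooth solutions near equilibrium \cite{Guo}, and renormalized solutions with a defect measure for general data \cite{Vil}. Global regularity is open. Golding, Henderson and Silvestre \cite{GHS} showed that a solution continues as long as its supremum is integrable in time. The large-data theory of convergence to equilibrium of Desvillettes and Villani \cite{DV} assumes smoothness, decay and positivity uniformly in time.

\noindent$\bullet$ For the inhomogeneous Landau--Fermi--Dirac equation without field and ions, Sampaio constructed global weak solutions and studied the limit $\delta\to0$ \cite{Sam1,Sam2}. Golding and Henderson \cite{GH} constructed global smooth solutions. Their bounds on the local mass and energy grow exponentially in time and, as they point out, do not allow one to apply \cite{DV}.

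\subsection{Main results}
Solutions are understood in the sense of Definition~\ref{def:sol}. They are weak solutions of unit mass such that, on compact time intervals, $\lr v^6F$ is bounded and $\na_vF$ is locally square integrable. The definition contains no bound which is uniform in time.

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa>0$ with the following property. Let $E\neq0$ and let $F$ be any global solution of \eqref{main}. Assume that
\[
\text{either}\quad\delta>0,\qquad\text{or}\quad\delta=0\ \text{ and }\ \|F(t)\|_{L^\infty}=O(t^\kappa).
\]
Then there are $V_\infty\in\R^3$ and $T_\infty\in\R$ such that, as $t\to\infty$,
\begin{align}
V(t)&=Et+V_\infty+\frac{2E}{|E|^3t}+O(t^{-15/14}),\label{asV}\\
T(t)&=\frac4{3|E|}\log t+T_\infty+O(t^{-1/14}).\label{asT}
\end{align}
Moreover, for large $t$,
\begin{equation}\label{asF}
\frac12\|F(t)-M_{V(t),T(t)}\|_{L^1_{x,v}}^2\le\iint F\log\frac F{M_{V(t),T(t)}}\,dv\,dx\le C\,\frac{1+\delta^{2/3}\log\log t}{\log t}.
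\end{equation}
\end{thm}

In particular, $T^{3/2}F(t,x,V+\sqrt Tv)\to M_{0,1}(v)$ in $L^1(\T^3\times\R^3)$. The next theorem provides solutions without any smallness or regularity of the data.

\begin{thm}\label{thm:exist}
Let $E\in\R^3$ and $\delta\ge0$. Let $F_0$ be a measurable probability density such that
\begin{equation}\label{data}
\delta F_0\le1,\qquad c_0e^{-\lambda_0\lr v^2}\le F_0\le C_0\lr v^{-6}
\end{equation}
for some positive $c_0,\lambda_0,C_0$. If $\delta>0$, then \eqref{main} has a global solution with initial value $F_0$. If $\delta=0$, it has a solution on an interval $[0,S_*)$, where either $S_*=\infty$ or $\limsup_{t\uparrow S_*}\|F(t)\|_{L^\infty}=\infty$.
\end{thm}

Thus I, II and III hold unconditionally for every $\delta>0$. For the classical equation they hold unless the supremum of $F$ blows up or exceeds a power of $t$. The third theorem describes what remains true in the latter case.

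\begin{thm}\label{thm:half}
Let $E\ne0$ and $\delta\geq0$, and let $F$ be any global solution of \eqref{main}.
\begin{enumerate}
\item[(a)] For every $0<\alpha<1/2$,
\begin{equation}\label{half}
\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau\iint_{|v|>\tau^\alpha}F\,dv\,dx\,dt\ge\frac{1-2\alpha}{2-2\alpha}.
\end{equation}
For fixed $E$, this holds uniformly in $\delta\in[0,1]$ and over all solutions with a given bound on $\iint F_0(|v|^2+\log_+F_0)$.
\item[(b)] If $\|F(t)\|_{L^\infty}=o(t^3/\log^3t)$, then $V(t)/t\to E$ and $|V(t)|^2/T(t)\to\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}
Letting $\alpha\downarrow0$ in \eqref{half}, we see that in time average at least half of the electrons leave every bounded set of velocities. By the uniformity, \eqref{half} also holds for weak $L^1$ limits as $\delta\to0$ of the solutions of Theorem~\ref{thm:exist}, whether or not the classical solution blows up.
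\end{rmk}

\begin{rmk}
For $\delta=0$ we do not prove global existence or the growth condition, so in that case Theorem~\ref{thm:main} is conditional. We do not address uniqueness. In its perturbative regime, \cite{HHJW} gives existence, uniqueness and a polynomial rate in a stronger norm, and these conclusions are not contained in ours.
\end{rmk}

\subsection{Strategy of the paper}
\mbox{}

\noindent\underline{\it Step 1. The entropy budget.}
The energy grows at most quadratically, so the entropy produced up to time $t$ is $O(\log t)$. A friction of order one would produce entropy at a constant rate, unless $F$ concentrates at $v=0$. This proves Theorem~\ref{thm:half}(b). For part (a) we show in addition that electrons at moderate phase-space density cannot stay slow. The mass at high density is limited by the truncated entropy inequality of Golse, Gualdani, Imbert and Vasseur \cite{GGIV}.
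\smallskip

\noindent\underline{\it Step 2. The electrons left behind.}
The friction on the slow electrons is controlled by their own entropy production. We estimate it with an entropy inequality localized in velocity; see \cite{GIJV} for such localizations in regularity theory. The localization error is quadratic in $F$, and we bound it by Serre's compensated integrability \cite{Ser1,Ser2}. Wang \cite{Wang} used that theory to obtain space-time bounds on the density for the Vlasov--Poisson system. Here we apply it to the slow electrons alone, whose small mass supplies the decay needed for \eqref{asV} and \eqref{asT}.
\smallskip

\noindent\underline{\it Step 3. Matching entropy and temperature.}
Let $N\le T$ be the temperature of the Maxwellian which has the same entropy as $F$. The ions produce entropy at the rate $|V|^{-1}$ times the Fisher information transverse to $E$. Electron--electron collisions make the Fisher information isotropic; our proof of this is a variant of the dissipation estimates of Desvillettes and of Carrapatoso, Desvillettes and He \cite{Des,CDH}. Transport makes the density uniform, by velocity averaging \cite{DLM}. The sharp logarithmic Sobolev inequality then gives $N'\ge\frac4{3|E|t}$ up to integrable errors. This is the constant of \eqref{asT}. Hence $N/T\to1$, which is convergence in relative entropy.

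\subsection{Organization of the paper}
Sections~\ref{notation} and \ref{tools} contain the notation and the basic identities. Solutions are constructed in Section~\ref{existence}. Section~\ref{escape} gives the estimates which need no bound on $F$. Section~\ref{growth} treats $V$ and $T$, and Section~\ref{entropy} treats the entropy. The proofs are completed in Section~\ref{proof}. The appendix justifies the chain rule.

\section{Notation and function spaces}\label{notation}

\subsection{Notation}
The sign $\iint$ denotes integration over $\T^3\times\R^3$. The symbols $\na$, $\dv$ and $*$ refer to the velocity, $\lr v=(1+|v|^2)^{1/2}$, and $\rho=\int F\,dv$. We fix a smooth, radial, nonincreasing function $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$, and put $\chi_r(v)=\chi(v/r)$. We have
\[
b(z):=\dv a(z)=-\frac{2z}{|z|^3},\qquad\dv(b*g)=-8\pi g,\qquad a(v)\na\chi_r(v)=0.
\]
We write
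\[
m=F(1-\delta F),\qquad\psi=\log\frac F{1-\delta F},\qquad\xi=\frac{\na F}m,
\]
and $m(s)$, $\psi(s)$ for the same functions of a real variable. On $\{m=0\}$, where $\na F=0$ almost everywhere, we set $\xi=0$ and $m\psi=m\psi^2=0$. The right-hand side of \eqref{main} is $\dv\cJ$, where
\[
\cJ=J+a(v)\na F,\qquad J=(a*m)\na F-(b*F)m .
\]

The entropy density is
\[
h(s)=s\log s+\delta^{-1}\big[(1-\delta s)\log(1-\delta s)+\delta s\big],
\]
with $h(s)=s\log s$ if $\delta=0$. For $s\ge0$ and $\delta s\le1$,
\begin{equation}\label{hbounds}
h'=\psi+1,\qquad h''=1/m,\qquad s\log s\le h(s)\le s\log s+\delta s^2\le s\log s+s .
\end{equation}
For $\lambda>0$ with $\delta\lambda<1$ we put $h_\lambda(s)=\int_0^s(\psi(s')-\psi(\lambda))_+ds'$, and we let $h_0=h$. We define
\begin{gather*}
H=\iint h(F),\qquad N=\frac{e^{-2H/3}}{2\pi e},\qquad
d(F)=\frac12\int_{\R^6}mm_*\,a(v-v_*)(\xi-\xi_*)\cdot(\xi-\xi_*)\,dv\,dv_*,\\
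D_e=\int_{\T^3}d(F)\,dx,\qquad D_i=\iint m\,a(v)\xi\cdot\xi,\qquad D=D_e+D_i .
\end{gather*}
Finally, $K(t)=1+\sup_{s\le t}\|F(s)\|_{L^\infty}$.

\subsection{Function spaces}
\begin{defi}\label{def:sol}
A \emph{solution} on $[0,S)$ is a distributional solution $F\in C([0,S);L^1(\T^3\times\R^3))$ of \eqref{main} with $F\ge0$, $\delta F\le1$ and $\iint F(0)=1$, such that for all $S'<S$ and $L>0$,
\[
\lr v^6F\in L^\infty([0,S']\times\T^3\times\R^3),\qquad\na F\in L^2([0,S']\times\T^3\times B_L).
\]
\end{defi}
All terms of the equation are well defined, since $a\in L^2_{\rm loc}$ and $a*m$, $b*F$ are bounded on $[0,S']$. Time derivatives below are derivatives of locally absolutely continuous functions.

\section{Landau operator and auxiliary tools}\label{tools}

\begin{lem}\label{elementary}
Let $0\le g\le K$ on $\R^3$ have mass $\varrho$ and finite second moment. With absolute constants, for every $u\in\R^3$,
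\[
\int\frac{g\,dv}{|v-u|}\le CK^{1/3}\varrho^{2/3},\qquad
\varrho^{5/3}\le CK^{2/3}\int|v-u|^2g\,dv,\qquad
\det\int(1,v)\otimes(1,v)\,g\,dv\ge c\,\frac{\varrho^6}{K^2}.
\]
\end{lem}
\begin{proof}
The first two bounds follow by splitting at $|v-u|=s$ and optimizing in $s$. The determinant equals $\varrho\det P$, where $P=\int(v-u)\otimes(v-u)g\,dv$ and $u$ is the mean velocity. After a linear change of variables of determinant one, $P$ is scalar. The second bound then reads $\varrho^{5/3}\le CK^{2/3}(\det P)^{1/3}$.
\end{proof}

Serre's inequality \cite{Ser1,Ser2} states the following. If $\mathsf A$ is an integrable, compactly supported field of positive semidefinite symmetric $4\times4$ matrices on $\R^4$, and its row-wise divergence is a finite measure, then $\int(\det\mathsf A)^{1/3}\le C\|\Dv\mathsf A\|_{\mathcal M}^{4/3}$. Multiplying a periodic field by a smooth cutoff in space and a sharp cutoff in time, we obtain:

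\begin{lem}\label{serre}
Let $\mathsf A\in C([0,\ell];L^1(\T^3))$, with $\ell\le1$, be a field of positive semidefinite symmetric $4\times4$ matrices such that $\Dv_{s,x}\mathsf A\in L^1$. Then
\[
\int_0^\ell\int_{\T^3}(\det\mathsf A)^{1/3}dx\,ds\le C\Big(\sup_s\|\mathsf A(s)\|_{L^1_x}+\|\Dv_{s,x}\mathsf A\|_{L^1_{s,x}}\Big)^{4/3}.
\]
\end{lem}

We also use the sharp logarithmic Sobolev inequality \cite{Stam,Gross}. If $\sqrt g\in H^1(\R^3)$, $n=\int g$ and $\theta>0$, then
\begin{equation}\label{LSI}
\int g\log g\le n\log n+\frac\theta2\int\frac{|\na g|^2}g-n\Big(3+\frac32\log(2\pi\theta)\Big).
\end{equation}

The following chain rule is proved in the appendix.

\begin{lem}\label{chain}
Let $F$ be a solution. Then $\iint m\,(a*m+a)\xi\cdot\xi$ is locally integrable in time. The identity
\begin{equation}\label{renorm}
\frac d{dt}\iint\phi\,\beta(F)=\iint\beta(F)E\cdot\na\phi-\iint\big(\beta'(F)\na\phi+\phi\,\beta''(F)\na F\big)\cdot\cJ
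\end{equation}
holds for $\phi\in C_c^\infty(\R^3)$ and $\beta\in C^2$, and also for $\phi=\chi_r^2$ and $\beta(s)=h(s)-s$. For $\lambda\ge0$ with $\delta\lambda<1$,
\begin{equation}\label{truncid}
\frac d{dt}\iint h_\lambda(F)=-\iint_{F>\lambda}m\,(a*m+a)\xi\cdot\xi+8\pi\iint F(F-\lambda)_+ .
\end{equation}
\end{lem}

\begin{lem}\label{balance}
Let $F$ be a solution. Its mass is conserved, and
\begin{equation}\label{moments}
V'=E-\cR,\qquad T'=\frac23V\cdot\cR,\qquad\text{where}\quad\cR:=\iint a(v)\na F=2\iint\frac v{|v|^3}F .
\end{equation}
The entropies satisfy
\begin{gather}
H'=-D,\qquad\frac d{dt}\iint h_\lambda(F)\le8\pi\lambda,\label{Hthm}\\
0\le\iint F\log\frac F{M_{V,T}}\le\frac32\log\frac TN,\qquad\int_0^tD\le C\log(2+t),\label{budget}
\end{gather}
where $C$ depends only on $|E|$ and on a bound for $\iint F_0(|v|^2+\log_+F_0)$. For every vector field $X(x,v)$,
\begin{equation}\label{CS}
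\Big(\iint|X\cdot J|\Big)^2\le2D_e\iint m\,(a*m)X\cdot X,\qquad
\Big(\iint|X\cdot a\na F|\Big)^2\le D_i\iint m\,aX\cdot X .
\end{equation}
\end{lem}
\begin{proof}
Let $g=(F-\lambda)_+$. Two integrations by parts give
\[
\int_{\R^6}a(v-v_*)\na g\cdot\na g_*=8\pi\int g^2dv .
\]
The left-hand side converges absolutely for almost every $(t,x)$, by Lemma~\ref{chain} and the bound
\[
2|a\na g\cdot\na g_*|\le mm_*\big(\mathbf 1_{F>\lambda}\,a\xi\cdot\xi+\mathbf 1_{F_*>\lambda}\,a\xi_*\cdot\xi_*\big),\qquad a=a(v-v_*).
\]
For $\lambda=0$ we get $d(F)=\int m(a*m)\xi\cdot\xi-8\pi\int F^2$, so \eqref{truncid} reads $H'=-D$. For $\lambda>0$ we get $8\pi\int g^2\le\int_{F>\lambda}m(a*m)\xi\cdot\xi$. Since $Fg=g^2+\lambda g$, the right-hand side of \eqref{truncid} is at most $8\pi\lambda\iint F$.

Next, $J=\int mm_*a(v-v_*)(\xi-\xi_*)dv_*$, and \eqref{CS} is the Cauchy--Schwarz inequality. In particular $\lr vJ$ and $a\na F$ are integrable on compact time intervals, and symmetrization gives $\int J\,dv=0$ and $\int v\cdot J\,dv=0$. We test \eqref{main} with $(1,v,|v|^2)\chi_r$ and let $r\to\infty$. This gives conservation of mass, the equation for $V$, and $\frac d{dt}\iint|v|^2F=2E\cdot V$. The equation for $T$ follows, and so does
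\begin{equation}\label{quadratic}
\big(|V|^2+3T\big)^{1/2}\le\Big(\iint|v|^2F_0\Big)^{1/2}+|E|t .
\end{equation}
Finally, the relative entropy equals $\iint F\log F+\frac32\log(2\pi eT)$, which is at most $\frac32\log(T/N)$ by \eqref{hbounds}. Hence $\int_0^tD=H(0)-H(t)\le H(0)+\frac32\log(2\pi eT(t))$, and \eqref{quadratic} completes the proof.
\end{proof}

\section{Existence and continuation}\label{existence}

That a bound on $F$ propagates polynomial decay was discovered in \cite{GHS,GH}. We use a simple barrier of the same kind. The ion term vanishes on radial functions and does not affect the argument.

\begin{prop}\label{prop:local}
Let $F_0$ be a probability density satisfying \eqref{data}. Put $K=1/\delta$ and $S=1$ if $\delta>0$, and put $K=2\|F_0\|_{L^\infty}$ and $S=1/(16\pi K)$ if $\delta=0$. Then there is a solution on $[0,S]$ with initial value $F_0$, and $F(S)$ satisfies \eqref{data} with new constants.
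\end{prop}
\begin{proof}
\textit{Step 1: The linear problems.}
Let $0<\vep<1$ and $a_\vep=(1-\chi_\vep)a$. For $t\le0$ let $F^\vep(t)$ be the mollification of $F_0$ at scale $\vep$. It satisfies \eqref{data} with constants independent of $\vep$. Let $G$ be the convolution of $F^\vep$ in $(t,x,v)$ with a smooth probability density supported in $\{\vep\le t\le2\vep,\ |x|\le\vep,\ |v|\le\vep\}$. For $t>0$ we solve
\begin{equation}\label{linear}
\cL F^\vep=8\pi G^2(1-\delta F^\vep),
\end{equation}
where
\[
\cL f=(\pa_t+v\cdot\na_x+E\cdot\na)f-\dv\big((a*m(G)+a_\vep+\vep\mathbf I)\na f\big)+(1-2\delta G)(b*G)\cdot\na f .
\]
On each successive time interval of length $\vep$, the function $G$ is already known. By the bounds of Step 2 at earlier times, the coefficients are smooth with bounded derivatives. The Feynman--Kac formula \cite{Fri} gives a bounded classical solution, and the comparison principle applies.

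\textit{Step 2: Barriers.}
Suppose inductively that $0\le G\le K$. Then $F^\vep\ge0$. Also $F^\vep\le K$, by comparison with $1/\delta$ if $\delta>0$ and with $K/2+8\pi K^2t$ if $\delta=0$. In particular $0\le\cL F^\vep\le8\pi G^2$.

Let $\overline F=16K\lr{v/L}^{-6}$, where $L=L_0e^{\Lambda t}$ and $L_0\ge1$ is so large that $F^\vep(0)\le\overline F(0)$. If $F^\vep\le\overline F$ at earlier times, then, with absolute constants,
\[
G\le C\overline F,\qquad|a*m(G)|\le CKL^2,\qquad|b*G|+|b*m(G)|\le CKL .
\]
Moreover $|\na^k\overline F|\le CL^{-k}\overline F$ for $k=1,2$, and $a_\vep\na\overline F=0$. On $|v|\ge L$ we therefore have
\[
\cL\overline F\ge\big(3\Lambda-C(1+|E|+K)\big)\overline F\ge8\pi G^2,
\]
if $\Lambda$ is a large multiple of $1+|E|+K$. On $|v|\le L$ we have $\overline F\ge2K>F^\vep$. Hence $F^\vep\le\overline F$ on $[0,S]$.

The convolutions above are now bounded on $[0,S]$, uniformly in $\vep$. The function $\underline F=c\exp(-\lambda e^{\Lambda't}\lr v^2)$ satisfies $\cL\underline F\le(C-\Lambda')\lambda e^{\Lambda't}\lr v^2\underline F$, because the term quadratic in $\lambda$ is nonpositive. Thus $F^\vep\ge\underline F$ for suitable $c,\lambda,\Lambda'$ independent of $\vep$.

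\textit{Step 3: The limit.}
On a fixed unit ball of velocities far from the origin, the barriers give $G\ge c$ and $\delta G\le1/2$. Consequently $a*m(G)\ge c_r\mathbf I$ on $B_{2r}$, for every $r$. Multiplying \eqref{linear} by $\chi_r^2F^\vep$, we find that $\na F^\vep$ is bounded in $L^2([0,S]\times\T^3\times B_r)$.

Locally in $\{v\ne0\}$, $(\pa_t+v\cdot\na_x)F^\vep$ is then bounded in $L^2_{t,x}H^{-1}_v$. These two bounds imply local compactness in $L^2$ \cite{DLM,Bou}. By the upper barrier, along a subsequence $F^\vep$ and $G$ converge to the same function $F$ in $L^p$ for all $p<\infty$. The coefficients of \eqref{linear} converge strongly in $L^2_{\rm loc}$, and $\na F^\vep$ converges weakly. Since
\[
Q_\delta(F)=\dv((a*m)\na F)-(1-2\delta F)(b*F)\cdot\na F+8\pi F^2(1-\delta F),
\]
the limit solves \eqref{main} with initial value $F_0$, and $\underline F\le F\le\min\{K,\overline F\}$. Its continuity in $L^1$ follows from Step 1 of the appendix.
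\end{proof}

\section{Escape estimates for arbitrary solutions}\label{escape}

In this section $F$ is any global solution, $E=|E|\be_3\ne0$, and $\tau>\max\{2,\delta\}$. The constants depend on $F$ only through a bound for $\iint F_0(|v|^2+\log_+F_0)$, and they do not depend on $\delta$.

\begin{lem}\label{high}
For $\sigma>0$ and $0\le t\le\tau$,
\[
\iint_{F>\tau^\sigma}F(t)\le\frac1{1+\sigma}+\frac C{\log\tau}.
\]
\end{lem}
\begin{proof}
For $s\ge\lambda$ we have $\log(s/\lambda)\le\psi(s)-\psi(\lambda)\le\log(s/\lambda)-\log(1-\delta s)$. Integration gives $|h_\lambda(s)-s\log_+(s/\lambda)|\le s$. By \eqref{Hthm} with $\lambda=1/\tau$,
\[
\iint F(t)\log_+(\tau F(t))\le\iint F_0\log_+(\tau F_0)+2+8\pi\le\log\tau+C .
\]
On $\{F>\tau^\sigma\}$ the logarithm on the left is at least $(1+\sigma)\log\tau$.
\end{proof}

\begin{lem}\label{low}
For $\Lambda,U\ge1$ and $\vep>0$,
\[
\frac1\tau\int_0^\tau\iint_{|v|\le U,\ F\le\Lambda}F\,dt\le\vep+C_\vep U\Big(\frac{\Lambda\log\tau}\tau\Big)^{1/2}.
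\]
\end{lem}
\begin{proof}
Choose $0\le\Phi\in C_c^\infty(\R^3)$ with $\pa_3\Phi\ge\mathbf 1_{B_1}-\vep$. For example, take a cutoff in $(v_1,v_2)$ times a function of $v_3$ which rises with slope one on $[-1,1]$ and then returns slowly to zero. Put $\phi(v)=\Phi(v/U)$. By scaling,
\begin{equation}\label{phiscale}
\sup_{v_*}\int\Big(\frac{|\na\phi|^2}{|v-v_*|}+\frac{|\na\phi|}{|v-v_*|^2}\Big)dv\le C_\vep .
\end{equation}
Let $\beta(s)=\Lambda\beta_1(s/\Lambda)$, where $\beta_1$ is smooth and concave, equals $s$ on $[0,1]$ and is constant on $[2,\infty)$. Put $\eta(s)=-m(s)\beta''(s)$ and $\Gamma(s)=\int_0^s\eta$. Then $0\le\eta\le C$ and $0\le\Gamma\le C\Lambda$ on the range of $F$. In \eqref{renorm} the ion term containing $\beta''$ is nonnegative, so
\[
\frac d{dt}\iint\phi\beta(F)\ge\frac{|E|}U\Big(\iint_{|v|\le U}\beta(F)-\vep\Big)-\iint\beta'(F)\na\phi\cdot\cJ+Z,\qquad Z=\iint\phi\,\eta(F)\,\xi\cdot J .
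\]
Since $m\beta'(F)^2\le2\Lambda$ and $\iint m\le1$, estimates \eqref{CS} and \eqref{phiscale} bound the middle term by $C_\vep\sqrt{\Lambda D}$ in absolute value.

To estimate $Z$, let $Y=\iint\phi\,\eta(F)\,m(a*m)\xi\cdot\xi\geq0$. By the definition of $J$ and \eqref{phiscale},
\[
Y-Z=\iint\phi\,(b*F)\cdot\na\Gamma(F)=\iint\Gamma(F)\big(8\pi\phi F-(b*F)\cdot\na\phi\big)\le C_\vep\Lambda .
\]
On the other hand, \eqref{CS} gives $Z^2\le C_\vep DY$. If $Z<0$, then $Y\le C_\vep\Lambda$. Hence $Z\ge-C_\vep\sqrt{\Lambda D}$ in all cases. It remains to integrate over $[0,\tau]$, using $0\le\iint\phi\beta(F)\le C_\vep$ and \eqref{budget}.
\end{proof}

\section{Sharp growth estimates for \texorpdfstring{$V$ and $T$}{V and T}}\label{growth}

Let $F$ be a global solution with $E\ne0$. By \eqref{CS} and Lemma~\ref{elementary},
\[
|\cR|^2\le D_i\iint\frac F{|v|}\le CK(t)^{1/3}D_i .
\]
Together with \eqref{budget}, this gives
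\begin{equation}\label{first}
\int_0^t|\cR|\le CK(t)^{1/6}\big(t\log(2+t)\big)^{1/2}.
\end{equation}

In the rest of this section and in the next one we assume that
\begin{equation}\label{growthK}
K(t)\le C(1+t)^\kappa .
\end{equation}
This is automatic if $\delta>0$. Constants $C$ may now depend on $E$, $\delta$ and the solution, but not on time. For large $\tau$ we set
\[
I=[\tau,2\tau],\qquad K=K(2\tau),\qquad\Theta=1+\sup_{[0,2\tau]}T,\qquad r=\frac{|E|\tau}{16},\qquad\mu=\frac\Theta{\tau^2}.
\]
We write $X\ls Y$ if $X\le C(K\log\tau)^{p}Y$ with an absolute exponent $p$. Only finitely many such exponents occur. We fix $\kappa<1/100$ so small that all these factors are $O(\tau^{1/200})$.

By \eqref{first}, $|V-Et|\ls\tau^{1/2}$ on $I$. Hence $|V|\ge12r$ there, and Chebyshev's inequality gives
\begin{equation}\label{slowmass}
\iint_{|v|\le8r}F\le C\mu\qquad\text{on }I .
\end{equation}
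By Lemma~\ref{elementary} and \eqref{CS}, on $I$ we also have
\begin{equation}\label{flux}
\int_{\T^3}\rho^{5/3}dx\ls\Theta,\qquad\|\cJ\|_{L^1_{x,v}}^2\ls\Theta D,\qquad\text{and thus}\qquad\int_I\|\cJ\|_{L^1_{x,v}}^2dt\ls\Theta .
\end{equation}

\subsection{Collisions of the slow electrons}

\begin{lem}\label{slowcoll}
The function
\[
W(t)=\int_{\T^3}\int_{|v|\le2r}\int_{\R^3}\frac{FF_*}{|v-v_*|}\,dv_*\,dv\,dx
\]
satisfies $\int_IW\,dt\ls\Theta^{11/9}\tau^{1/6}$.
\end{lem}
\begin{proof}
Let $\tilde\rho=\int\chi_{4r}F\,dv$. We first prove that
\begin{equation}\label{rhoL2}
\frac1\tau\int_I\|\tilde\rho\|_{L^2_x}^2dt\ls\Theta^{4/3}\tau^{-2/3}.
\end{equation}
Put $\mathsf p=(1,v/r)$ and $\mathsf A=\int\chi_{4r}F\,\mathsf p\otimes\mathsf p\,dv$, regarded as a function of $s=rt$ and $x$. By \eqref{slowmass}, Lemma~\ref{elementary} and the equation,
\[
\|\mathsf A\|_{L^1_x}\le C\mu,\qquad(\det\mathsf A)^{1/3}\ge\frac{c\,\tilde\rho^2}{K^{2/3}r^2},\qquad
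\Dv_{s,x}\mathsf A=\frac1r\int(FE-\cJ)\cdot\na(\chi_{4r}\mathsf p)\,dv .
\]
The gradient in the last integral is $O(1/r)$ and is supported in $B_{8r}$. Divide $I$ into at most $2r\tau$ intervals $I_k$ of length at most $1/r$. We apply Lemma~\ref{serre} on each of them, recalling that $ds=r\,dt$, and sum over $k$:
\[
\frac c{K^{2/3}r}\int_I\|\tilde\rho\|_{L^2_x}^2dt\le C\sum_k\Big(\mu+\frac1r\int_{I_k}\|\cJ\|_{L^1}dt\Big)^{4/3}\le Cr\tau\mu^{4/3}+Cr^{-5/3}\int_I\|\cJ\|_{L^1}^{4/3}dt .
\]
The first term on the right is $C\Theta^{4/3}\tau^{-2/3}$. By H\"older's inequality and \eqref{flux}, the second is $\ls\Theta^{2/3}\tau^{-4/3}$. This proves \eqref{rhoL2}.

Now let $|v|\le2r$. Splitting at $|v_*|=4r$ and using Lemma~\ref{elementary}, we get
\[
\int\frac{F_*\,dv_*}{|v-v_*|}\ls\tilde\rho^{2/3}+\min\{\rho/r,\rho^{2/3}\}\le\tilde\rho^{2/3}+r^{-1/2}\rho^{5/6}.
\]
We multiply by $F$ and integrate. By H\"older's inequality, \eqref{slowmass} and \eqref{flux},
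\[
W\ls\mu^{1/3}\|\tilde\rho\|_{L^2_x}^{4/3}+r^{-1/2}\Theta^{1/2}\|\tilde\rho\|_{L^2_x}.
\]
Then \eqref{rhoL2} gives $\frac1\tau\int_IW\ls\Theta^{11/9}\tau^{-10/9}+\Theta^{7/6}\tau^{-5/6}$, which proves the lemma.
\end{proof}

\subsection{Entropy production of the slow electrons}

\begin{lem}\label{slowent}
The function $D_r=\iint\chi_r^2\,m\,a(v)\xi\cdot\xi$ satisfies $\int_ID_r\,dt\ls\Theta^{11/9}\tau^{-11/6}$.
\end{lem}
\begin{proof}
In this proof $\chi=\chi_r$, and $a=a(v-v_*)$ in integrals over $\R^6$. Let $\beta(s)=h(s)-s$, so that $\beta'=\psi$. By \eqref{renorm},
\begin{equation}\label{locent}
\frac d{dt}\iint\chi^2\beta(F)+D_r=\iint\beta(F)E\cdot\na\chi^2-\int_{\T^3}\mathcal C\,dx,
\end{equation}
where
\[
\mathcal C=\int_{\R^6}mm_*(\chi^2\xi+2\chi\psi\na\chi)\cdot a(\xi-\xi_*).
\]
Put $q=\chi\xi-\chi_*\xi_*$. We symmetrize the first term and use the identities
\[
(\chi^2\xi-\chi_*^2\xi_*)\cdot a(\xi-\xi_*)=q\cdot aq-(\chi-\chi_*)^2\xi\cdot a\xi_*,\qquad\chi(\xi-\xi_*)=q-(\chi-\chi_*)\xi_* .
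\]
This gives
\[
\begin{aligned}
\mathcal C={}&\int_{\R^6}mm_*\Big(\frac12q\cdot aq+2\psi\na\chi\cdot aq\Big)\\
&-\frac12\int_{\R^6}(\chi-\chi_*)^2\,\na F\cdot a\na F_*-2\int_{\R^6}m\psi(\chi-\chi_*)\,\na\chi\cdot a\na F_* .
\end{aligned}
\]
All integrals converge absolutely by Lemma~\ref{chain}. The first is at least $-2\int mm_*\psi^2\na\chi\cdot a\na\chi$. In the other two we remove the derivatives from $F$ and $F_*$ by integration by parts. Since $|\na\chi|\le C/r$ and $|\chi-\chi_*|\le C|v-v_*|/r$, no singular measure appears, and
\[
\big|\na_v\na_{v_*}\big((\chi-\chi_*)^2a\big)\big|\le\frac C{r^2|v-v_*|},\qquad\big|\na_{v_*}\big((\chi-\chi_*)a\big)\big|\le\frac C{r|v-v_*|}.
\]
These kernels vanish unless $v$ or $v_*$ lies in $B_{2r}$. By symmetry, and since $m|\psi|\le F+m\psi^2$,
\[
-\mathcal C\le\frac C{r^2}\int_{|v|\le2r}\int_{\R^3}\frac{(F+m\psi^2)F_*}{|v-v_*|}\,dv_*\,dv .
\]
Distinguishing the cases $F\ge\tau^{-20}$ and $F<\tau^{-20}$, and using $F\le C\tau$, we find
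\[
|\beta(F)|+m\psi^2\le CF(1+\log^2F)\le CF\log^2\tau+C\tau^{-10}.
\]
Therefore $-\int\mathcal C\,dx\ls\tau^{-2}W+\tau^{-10}$ and $\iint_{|v|\le2r}|\beta(F)|\ls\mu$. Integrating \eqref{locent} over $I$, we obtain
\[
\int_ID_r\,dt\ls\mu+\tau^{-2}\int_IW\,dt .
\]
The claim follows from Lemma~\ref{slowcoll}.
\end{proof}

\subsection{The friction force}

\begin{prop}\label{prop:VT}
Under \eqref{growthK}, the expansions \eqref{asV} and \eqref{asT} hold.
\end{prop}
\begin{proof}
Since $a\na\chi_r=0$, we can write $\cR=\cR_s+\cR_f$ with
\[
\cR_s=\iint\chi_r^2\,a(v)\na F,\qquad\cR_f=2\iint(1-\chi_r^2)\frac v{|v|^3}F .
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{elementary}, Jensen's inequality in $x$ and \eqref{slowmass},
\[
|\cR_s|^2\le D_r\iint\frac{\chi_r^2F}{|v|}\ls\mu^{2/3}D_r .
\]
Lemma~\ref{slowent} therefore yields
\[
\int_I|\cR_s|\,dt\ls\big(\tau\,\mu^{2/3}\,\Theta^{11/9}\tau^{-11/6}\big)^{1/2}=\Theta^{17/18}\tau^{-13/12}.
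\]
The second derivatives of $(1-\chi_r^2)v/|v|^3$ are $O(r^{-4})$ on $\R^3$. We expand this function at $v=V$. The linear term integrates to zero, so $|\cR_f-2V/|V|^3|\le C\Theta\tau^{-4}$. Using $|V-Et|\ls\tau^{1/2}$ and \eqref{moments}, we conclude that
\begin{equation}\label{dyadic}
\tau\int_I\Big|\cR-\frac{2E}{|E|^3t^2}\Big|dt+\int_I\Big|T'-\frac4{3|E|t}\Big|dt\ls\Theta\tau^{-1/12}.
\end{equation}
By the choice of $\kappa$, the left-hand side is at most $C\Theta\tau^{-1/13}$.

Let $\Theta_k=1+\sup_{[0,2^k]}T$. For large $k$, \eqref{dyadic} implies $\Theta_{k+1}\le\Theta_k+C+C2^{-k/13}\Theta_{k+1}$. Hence $\Theta_k\le Ck$, that is, $\Theta\le C\log\tau$. The left-hand side of \eqref{dyadic} is thus $O(\tau^{-1/14})$. Summation over dyadic intervals proves both expansions.
\end{proof}

\section{Sharp growth estimate for the entropy}\label{entropy}

We keep the assumption \eqref{growthK} and the notation of Section~\ref{growth}, and put $R=\tau^{1/50}$. For $t\in I$ let
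\[
n(t,x)=\int\chi_R^2(v-Et)F\,dv,\qquad\zeta(t,x)=\int_{|v-Et|\ge R}F\,dv .
\]
Proposition~\ref{prop:VT} gives $\iint|v-Et|^2F\le C\log\tau$ on $I$. With \eqref{flux}, it follows that
\begin{equation}\label{tail}
\int_{\T^3}\zeta\,dx\le\frac{C\log\tau}{R^2},\qquad\frac1\tau\int_I\|\cJ\|_{L^1}dt\ls\tau^{-1/2}.
\end{equation}

\subsection{Homogenization of the density}

\begin{lem}\label{averaging}
We have $\frac1\tau\int_I\|n-1\|_{L^1_x}dt\le CR^{-2}\log\tau$.
\end{lem}
\begin{proof}
The function $f(t,y,w)=F(t,y+Et^2/2,w+Et)$ solves $\pa_tf+w\cdot\na_yf=\dv_w\cJ$, with $\cJ$ written in the new variables. We regard $n$ as a function of $(t,y)$, and denote its spatial mean by $\bar n$. By \eqref{tail}, it suffices to estimate $n-\bar n$.

Let $n-\bar n=\sum_{l\ge0}P_ln$ be a Littlewood--Paley decomposition on $\T^3$. The kernel $k_l$ of $P_l$ has frequencies of size $2^l$, and $\|k_l\|_{L^1}+2^{-l}\|\na_y k_l\|_{L^1}\le C$. Fix $l$, and divide $I$ into intervals $I'=[t_1,t_1+L]$ of equal length $L$ comparable to $2^{-3l/5}\tau^{1/5}$. For $t\in I'$ we test the equation on $[t_1,t]$ with the solution
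\[
(s,y',w)\mapsto\chi_R^2(w)\,k_l\big(y-y'-(t-s)w\big)
\]
of the free transport equation. This gives
\[
\|P_ln(t)-n_l(t)\|_{L^1_y}\le CL2^l\int_{I'}\|\cJ\|_{L^1}ds,\qquad n_l(t,y):=\int\chi_R^2(w)P_lf\big(t_1,y-(t-t_1)w,w\big)dw .
\]
For $\ell\in\mathbb Z^3\setminus\{0\}$ and $g\in L^2(\R^3)$, Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality on the planes orthogonal to $\ell$ give
\[
\int_\R\Big|\int\chi_R^2\,g\,e^{-2\pi it\ell\cdot w}dw\Big|^2dt\le\frac{4\pi R^2}{|\ell|}\|g\|_{L^2}^2 .
\]
We apply this to the Fourier coefficients of $P_lf(t_1)$. Since $\|f(t_1)\|_{L^2}^2\le K$, we get $\int_\R\|n_l\|_{L^2_y}^2dt\le CR^22^{-l}K$. Summing over the intervals $I'$ and using \eqref{tail},
\[
\frac1\tau\int_I\|P_ln\|_{L^1_y}dt\ls R(L2^l)^{-1/2}+L^22^l\tau^{-1/2}\ls2^{-l/5}R\tau^{-1/10}.
\]
The sum over $l$ is $\ls R^{-4}$, and hence is $O(R^{-2})$.
\end{proof}

\subsection{An entropy inequality at a fixed position}
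The next lemma bounds the entropy by the ion dissipation with the optimal leading constant, provided that the electron--electron dissipation is small. For a Maxwellian of temperature $\theta$, with $\delta=0$ and $R\to\infty$, both sides of \eqref{pointwise} tend to $3/2$.

\begin{lem}\label{fixedx}
There are absolute constants $R_0$, $C_1$ and $C$ with the following property. Let $R\ge R_0$ and $|u|\ge R^2$. Let $f\in H^1_{\rm loc}(\R^3)$ satisfy $0\le f\le R$, $\delta f\le1$ and $m|\xi|^2\in L^1_{\rm loc}$, where $m$ and $\xi$ are formed with $f$. Put
\[
n=\int\chi_R^2f\,dw,\qquad\zeta=\int_{|w|\ge R}f\,dw,\qquad j=|u|\int m\,a(w+u)\xi\cdot\xi\,dw,
\]
and assume that
\begin{equation}\label{good}
|n-1|\le R^{-1},\qquad\zeta\le R^{-1},\qquad j\le R,\qquad d(f)\le R^{-40}.
\end{equation}
Then, with $c_\delta=C_1\delta^{2/3}$, for every $\theta>0$,
\begin{equation}\label{pointwise}
\int h(f)\,dw+3+\frac32\log(2\pi\theta)\le\frac34\Big(1+\frac CR\Big)(\theta+c_\delta)\,j+\frac CR\big(\theta+c_\delta+|\log\theta|+\log R\big).
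\end{equation}
\end{lem}
\begin{proof}
We may assume that $u=|u|\be_3$. Write $\chi=\chi_R$, and let $\nu$ be the measure $\chi^2m\,dw$. Its mass $|\nu|$ is at most $2$. On its support,
\begin{equation}\label{flat}
\big||u|\,a(w+u)-\Pi(\be_3)\big|\le C/R .
\end{equation}

\textit{Step 1: The measure $\nu$ is not degenerate.}
The field $\Omega=\be_1\times(w+u)/|u|$ is divergence free and orthogonal to $w+u$. On $B_{2R}$ it equals $-\be_2+O(1/R)$. Hence
\[
\int w_2\,\Omega\cdot\xi\,d\nu=-\int f\,\Omega\cdot\na(\chi^2w_2)\,dw=n+O(R^{-1}+\zeta)\ge\frac12 .
\]
The left-hand side is at most $CR(|\nu|j)^{1/2}$. Thus $|\nu|\ge cR^{-3}$.

Let $\EE$ denote expectation under $\nu/|\nu|$, and put $Y=w-\EE w$. This probability measure has density at most $CR^4$ and is supported in $B_{2R}$. Its one-dimensional marginals therefore have densities at most $CR^6$. Consequently the smallest eigenvalue $\lambda$ of $\EE\,Y\otimes Y$ satisfies $\lambda\ge cR^{-12}$.

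\textit{Step 2: The field $\xi$ is almost affine, with scalar slope.}
By orthogonal projection in $L^2(\nu)$, write
\[
\xi=\EE\xi+\mathsf BY+\omega,\qquad\EE\omega=0,\qquad\EE\,\omega\otimes Y=0,
\]
with a constant matrix $\mathsf B$. Let primes denote an independent copy, and put $q=(Y-Y')\times(\xi-\xi')$. Since $a(z)X\cdot X=|z|^{-3}|z\times X|^2$,
\[
\EE|q|^2\le2(4R)^3|\nu|^{-2}d(f)\le CR^{-31}.
\]
The function $-q$ is the sum of functions of a single variable and of the three terms
\[
Y\times\mathsf BY'+Y'\times\mathsf BY,\qquad Y\times\omega',\qquad Y'\times\omega .
\]
These three terms are orthogonal to each other and to all functions of a single variable. It follows that
\[
\EE|q|^2\ge\lambda^2\sum_{i,k}|\be_i\times\mathsf B\be_k+\be_k\times\mathsf B\be_i|^2+4\lambda\,\EE|\omega|^2 .
\]
The sum is a quadratic form in $\mathsf B$. It vanishes exactly when $z\times\mathsf Bz=0$ for all $z$, that is, when $\mathsf B$ is scalar. It is therefore at least $c|\mathsf B+\gamma\mathbf I|^2$, where $\gamma=-\frac13\operatorname{tr}\mathsf B$. We obtain $|\mathsf B+\gamma\mathbf I|^2\le CR^{-7}$ and $\EE|\omega|^2\le CR^{-19}$. Since $|Y|\le4R$,
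\begin{equation}\label{affine}
\xi=\EE\xi-\gamma Y+\tilde\omega,\qquad\int|\tilde\omega|^2d\nu\le CR^{-5}.
\end{equation}

\textit{Step 3: The Fisher information is almost isotropic.}
Let $\cI_i=\int\xi_i^2d\nu$ and $\cI=\cI_1+\cI_2+\cI_3$. Since $\xi\,d\nu=\chi^2\na f\,dw$, integration by parts gives
\[
\int\xi_i\,d\nu=O(R^{-2}),\qquad-\int\xi_iY_i\,d\nu=1+O(R^{-1}).
\]
In particular $|\nu|(\EE\xi_i)^2\le C/R$. We multiply the $i$-th component of \eqref{affine} by $\xi_i$ and integrate:
\[
\cI_i=\gamma\big(1+O(R^{-1})\big)+O\big((1+\cI)/R\big),\qquad i=1,2,3 .
\]
Thus $|\gamma|\le C(1+\cI)$ and $\cI_i=\cI/3+O((1+\cI)/R)$. By \eqref{flat}, $j\ge\cI_1+\cI_2-C\cI/R$. Hence $\cI\le\frac32j+C(1+j)/R$. For $g=\chi^2f$, using $m\le f$, we deduce that
\begin{equation}\label{fisher}
\int\frac{|\na g|^2}g\le\Big(1+\frac1R\Big)\cI+4(1+R)\int f|\na\chi|^2\le\frac32j+\frac{C(1+j)}R .
\end{equation}

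\textit{Step 4: Conclusion.}
We have $f=g$ on $B_R$, while $f\le R$ and $\delta f\le1$ everywhere. Therefore \eqref{hbounds} gives
\[
\int h(f)\le\int g\log g+\delta^{2/3}\int g^{5/3}+(2+\log R)\zeta .
\]
The Gagliardo--Nirenberg inequality for $\sqrt g$ gives $\int g^{5/3}\le Cn^{2/3}\int|\na g|^2/g$. Now \eqref{pointwise} follows from \eqref{LSI}, \eqref{fisher} and $|n-1|\le1/R$.
\end{proof}

\subsection{Growth of \texorpdfstring{$N$}{N}}

\begin{prop}\label{prop:N}
Under \eqref{growthK}, for large $t$,
\[
N(t)+c_\delta\log N(t)\ge\frac4{3|E|}\log t-C .
\]
\end{prop}
\begin{proof}
For $t\in I$ we apply Lemma~\ref{fixedx} with $u=Et$ and $f=F(t,x,Et+\cdot)$. For large $\tau$ we have $|u|\ge R^2$ and $f\le R$. The condition $m|\xi|^2\in L^1_{\rm loc}$ holds for almost every $(t,x)$ by Lemma~\ref{chain}, because $a*m$ is continuous and positive definite in $v$ unless $m(t,x,\cdot)=0$.

Let $\mathcal G_t\subset\T^3$ be the set where \eqref{good} holds, and put $\vep(t)=1-|\mathcal G_t|$. We have $\int j\,dx=|E|tD_i$ and $\int d(f)\,dx=D_e$. Chebyshev's inequality, Lemma~\ref{averaging}, \eqref{tail} and \eqref{budget} give
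\begin{equation}\label{badset}
\frac1\tau\int_I\vep(t)\,dt\le C\log\tau\Big(\frac1R+\frac{R^{40}}\tau\Big)\le\frac{C\log\tau}R .
\end{equation}
The mass of $F$ over $\mathcal G_t$ is at least $(1-\vep)(1-1/R)$. The mass over the complement is thus at most $\vep+1/R$, and its contribution to $H$ is at most $(1+\log R)(\vep+1/R)$.

We integrate \eqref{pointwise} over $\mathcal G_t$ with $\theta=N(t)$. By the definition of $N$, we have $H+3+\frac32\log(2\pi N)=\frac32$. By \eqref{Hthm}, \eqref{budget} and Proposition~\ref{prop:VT}, $N(0)\le N\le T\le C\log\tau$. We obtain
\[
\frac32\le\frac34\Big(1+\frac CR\Big)(N+c_\delta)|E|t\,D_i+C\Big(\vep(t)+\frac1R\Big)\log\tau .
\]
Since $N'=\frac23ND$, this implies
\[
\frac d{dt}(N+c_\delta\log N)=\frac23(N+c_\delta)D\ge\frac4{3|E|t}-\frac{C\log\tau}\tau\Big(\vep(t)+\frac1R\Big).
\]
By \eqref{badset}, the integral over $I$ of the last term is $O(\tau^{-1/50}\log^2\tau)$. This is summable over dyadic $\tau$, and the proposition follows.
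\end{proof}

\section{Proof of the main results}\label{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases \eqref{growthK} holds. Proposition~\ref{prop:VT} gives \eqref{asV} and \eqref{asT}. Comparing \eqref{asT} with Proposition~\ref{prop:N} and using $N\le T$, we find
\[
0\le T-N\le C+c_\delta\log T\le C\big(1+\delta^{2/3}\log\log t\big).
\]
In particular $N\ge c\log t$ for large $t$. By \eqref{budget}, the relative entropy is at most $\frac32(T-N)/N$. This is the second inequality in \eqref{asF}. The first is Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We apply Proposition~\ref{prop:local} repeatedly. If $\delta>0$, each step has length one. If $\delta=0$, the successive times satisfy $t_{k+1}-t_k=1/(32\pi\|F(t_k)\|_{L^\infty})$. Thus either $t_k\to\infty$ or $\|F(t_k)\|_{L^\infty}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
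(a) Let $0<\sigma<1-2\alpha$. Lemma~\ref{high} and Lemma~\ref{low}, with $\Lambda=\tau^\sigma$ and $U=\tau^\alpha$, give
\[
\frac1\tau\int_0^\tau\iint_{|v|\le\tau^\alpha}F\,dt\le\frac1{1+\sigma}+\frac C{\log\tau}+\vep+C_\vep\tau^{\alpha+(\sigma-1)/2}\log^{1/2}\tau .
\]
The constants have the stated uniformity. We let $\tau\to\infty$, and then $\vep\downarrow0$ and $\sigma\uparrow1-2\alpha$.

(b) The assumption implies $K(t)=o(t^3/\log^3t)$, so $\int_0^t|\cR|=o(t)$ by \eqref{first}. Then \eqref{moments} and \eqref{quadratic} give $V(t)=Et+o(t)$ and $T(t)\le T(0)+C(1+t)\int_0^t|\cR|=o(t^2)$.
\end{proof}

\section{Appendix: the chain rule}

\begin{proof}[Proof of Lemma~\ref{chain}]
We work on a compact time interval. There $a*m$, $b*m$ and $b*F$ are bounded. Hence $J\in L^2_{\rm loc}$, and $\cJ\in L^2_{\rm loc}$ away from $v=0$.

\textit{Step 1: Smooth $\beta$, and $\phi$ vanishing near the origin.}
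Mollify the equation at scale $\vep$ in $x$ and $\vep^2$ in $v$. The commutator with $v\cdot\na_x$ is $O(\vep)$ in $L^\infty$. The mollifications of $\na F$ and $\cJ$ converge in $L^2$ on the support of $\phi$. The classical chain rule therefore gives \eqref{renorm} in the limit.

The same computation applies to the square of the difference of two mollifications. It shows that they form a Cauchy family in $C_tL^2$, locally in $\{v\neq0\}$. In view of the bound on $\lr v^6F$, the continuity in $L^1$ required in Definition~\ref{def:sol} thus follows from the other conditions.

\textit{Step 2: Smooth $\beta$ and general $\phi$.}
Apply Step 1 to $\phi(1-\chi_\vep)$. The terms containing $\na\chi_\vep$ tend to zero, because $a\na\chi_\vep=0$ and $\|\na\chi_\vep\|_{L^2}\to0$. With $\beta(s)=s^2$ and $\phi=\chi_r$, monotone convergence shows that $a\na F\cdot\na F$ is locally integrable. Dominated convergence then gives \eqref{renorm} for all $\phi\in C_c^\infty$ and $\beta\in C^2$.

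\textit{Step 3: The entropies.}
Let $\beta=h_\lambda$, or $\beta(s)=h(s)-s$ and $\lambda=0$, so that $\beta''=\mathbf 1_{s>\lambda}/m(s)$. Choose $\beta_k\in C^2$ such that $\beta_k(0)=0$, $0\le\beta_k''\uparrow\beta''$ on $\{m>0\}$, and $\beta_k'=\beta'$ at one fixed point of that set. Then $m\beta_k''\le1$ and $|\beta_k'|\le|\psi|+C$. For $\phi=\chi_r^2$, identity \eqref{renorm} becomes
\[
\begin{aligned}
&\frac d{dt}\iint\phi\beta_k(F)+\iint\phi\,\beta_k''(F)(a*m+a)\na F\cdot\na F=\iint\phi\,m\beta_k''(F)\,(b*F)\cdot\na F\\
&\qquad+\iint\beta_k(F)\big(E\cdot\na\phi+\dv((a*m)\na\phi)\big)+\iint m\beta_k'(F)\,(b*F)\cdot\na\phi .
\end{aligned}
\]
We integrate in time and let $k\to\infty$, using monotone convergence in the second term and dominated convergence in the others. For $\lambda=0$ this shows that $\phi\,m(a*m+a)\xi\cdot\xi$ is integrable. Since $m\psi^2$ is bounded, $(1+|\psi|)\,|\na\phi\cdot(a*m)\na F|$ is then integrable by the Cauchy--Schwarz inequality. Hence we may also pass to the limit in the original form \eqref{renorm}.

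In the limit, the first term on the right equals
\[
\iint\phi\,(b*F)\cdot\na(F-\lambda)_+=8\pi\iint\phi F(F-\lambda)_+-\iint(F-\lambda)_+(b*F)\cdot\na\phi .
\]
Finally let $r\to\infty$. All terms containing derivatives of $\phi$ tend to zero, because $|\beta(F)|+m|\beta'(F)|\le C\lr v^{-5}$. Monotone convergence gives \eqref{truncid} and the asserted integrability.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bou} F. Bouchut, Hypoelliptic regularity in kinetic equations, J. Math. Pures Appl. 81 (2002), 1135--1159.
\bibitem{BAHL} B. N. Breizman, P. Aleynikov, E. M. Hollmann and M. Lehnen, Physics of runaway electrons in tokamaks, Nucl. Fusion 59 (2019), 083001.
\bibitem{CDH} K. Carrapatoso, L. Desvillettes and L. He, Estimates for the large time behavior of the Landau equation in the Coulomb case, Arch. Ration. Mech. Anal. 224 (2017), 381--420.
\bibitem{Des} L. Desvillettes, Entropy dissipation estimates for the Landau equation in the Coulomb case and applications, J. Funct. Anal. 269 (2015), 1359--1403.
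\bibitem{DV} L. Desvillettes and C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, Invent. Math. 159 (2005), 245--316.
\bibitem{DLM} R. J. DiPerna, P.-L. Lions and Y. Meyer, $L^p$ regularity of velocity averages, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 271--287.
\bibitem{Dre} H. Dreicer, Electron and ion runaway in a fully ionized gas. I, Phys. Rev. 115 (1959), 238--249.
\bibitem{Fri} A. Friedman, \emph{Stochastic Differential Equations and Applications}, Vol. 1, Academic Press, 1975.
\bibitem{GH} W. Golding and C. Henderson, Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation, arXiv:2608.31071.
\bibitem{GHS} W. Golding, C. Henderson and L. Silvestre, Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations, arXiv:2605.20426.
\bibitem{GGIV} F. Golse, M. P. Gualdani, C. Imbert and A. Vasseur, Partial regularity in time for the space homogeneous Landau equation with Coulomb potential, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022); arXiv:1906.02841.
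\bibitem{GIJV} F. Golse, C. Imbert, S. Ji and A. Vasseur, Local regularity for the space-homogeneous Landau equation with very soft potentials, arXiv:2206.05155.
\bibitem{Gross} L. Gross, Logarithmic Sobolev inequalities, Amer. J. Math. 97 (1975), 1061--1083.
\bibitem{GS} N. Guillen and L. Silvestre, The Landau equation does not blow up, Acta Math. 234 (2025); arXiv:2311.09420.
\bibitem{Guo} Y. Guo, The Landau equation in a periodic box, Comm. Math. Phys. 231 (2002), 391--434.
\bibitem{HHJW} L.-B. He, R. M. H\"ofer, J. Ji and R. Winter, Runaway avalanches in plasmas with external electric fields: spatially inhomogeneous case in a perturbation framework, arXiv:2605.14520.
\bibitem{JWY} J. Junn\'e, R. Winter and H. Yolda\c{s}, On the existence of solutions to the multi-species Landau equation, arXiv:2512.17082.
\bibitem{PW} J. Piasecki and E. Wajnryb, Long-time behavior of the Lorentz electron gas in a constant, uniform electric field, J. Stat. Phys. 21 (1979), 549--559.
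\bibitem{Sam1} P. Sampaio, Global solutions to the Landau--Fermi--Dirac equation, arXiv:2410.12681.
\bibitem{Sam2} P. Sampaio, On the semi-classical limit for the Landau--Fermi--Dirac equation, arXiv:2501.13800.
\bibitem{Ser1} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.
\bibitem{Ser2} D. Serre, Compensated integrability. Applications to the Vlasov--Poisson equation and other models of mathematical physics, J. Math. Pures Appl. 127 (2019), 67--88.
\bibitem{Stam} A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, Information and Control 2 (1959), 101--112.
\bibitem{Vil} C. Villani, On the Cauchy problem for Landau equation: sequential stability, global existence, Adv. Differential Equations 1 (1996), 793--816.
\bibitem{Wang} Z. Wang, A critical density estimate for the Vlasov--Poisson system: energy conservation and moment propagation, arXiv:2607.26840.
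\end{thebibliography}

\end{document}
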